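\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\m}{\boldsymbol{m}}
\newcommand{\n}{\boldsymbol{n}}
\newcommand{\f}{\boldsymbol{f}}
\newcommand{\w}{\boldsymbol{w}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\A}{\boldsymbol{A}}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ptl}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\norm}[1]{\|#1\|}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=1pt}

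\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{The vanishing damping limit for the Landau--Lifshitz--Gilbert equation in BV and self-similar solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We establish the vanishing damping limit for the one-dimensional Landau--Lifshitz--Gilbert equation with large discontinuous data. For every $\S^2$-valued function of bounded variation without antipodal jumps, and every small enough damping $\alpha$, we construct a global solution which is smooth for $t>0$ and satisfies a scale-invariant bound independent of $\alpha$. As $\alpha\to0$, these solutions converge to a uniquely determined Schr\"odinger map, and the leading term of their energy is an explicit function of the angles of the jumps. We deduce a stability property, uniform in time, for the self-similar solutions with any angle less than $\pi$.

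The proof combines an averaging principle for the transmission coefficient of the Heisenberg chain, valid in the presence of solitons, with a convergence criterion of Kato type.

\medskip
\noindent{\em Keywords and phrases:} Landau--Lifshitz--Gilbert equation, Schr\"odinger maps, vanishing damping limit, discontinuous initial data, self-similar solutions, averaging, complete integrability.

\medskip
\noindent 2020 {\em Mathematics Subject Classification:} 35Q60, 35Q55, 35B25, 35C06, 37K55.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

This paper deals with the Landau--Lifshitz--Gilbert (LLG) equation on the line,
\begin{equation}\label{LLG}\tag{LLG$_\alpha$}
\ptl_t\m=\beta\,\m\times\ptl_{xx}\m-\alpha\,\m\times(\m\times\ptl_{xx}\m),\quad\text{on }\R\times\R^+,
\end{equation}
which governs the magnetization $\m:\R\times\R^+\to\S^2$ of a ferromagnetic chain. Here $\alpha\in[0,1]$ is the Gilbert damping and $\beta=\sqrt{1-\alpha^2}$. The equation is parabolic when $\alpha>0$. For $\alpha=0$ it becomes the Schr\"odinger map equation
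\begin{equation}\label{SM}\tag{SM}
\ptl_t\m=\m\times\ptl_{xx}\m,
\end{equation}
a completely integrable dispersive equation, solved by the tangent vector of a curve moving by the binormal flow. Our aim is to describe the limit $\alpha\to0$ when the initial condition has jumps, that is, when the curve has corners.

The basic examples are the self-similar solutions $\m_{c,\alpha}(x,t)=\f_{c,\alpha}(x/\sqrt t)$, $c>0$, studied by Guti\'errez, Rivas and Vega \cite{GRV} for $\alpha=0$ and by Guti\'errez and de Laire \cite{GdL15} for $\alpha>0$. Each one starts from a step function
\[
\m^0_{\A^\pm}=\A^+\chi_{\R^+}+\A^-\chi_{\R^-},\qquad \A^\pm\in\S^2 .
\]
When $\alpha=0$, the angle $\vartheta$ between $\A^+$ and $\A^-$ is given by $\cos(\vartheta/2)=e^{-\pi c^2/2}$. When $\alpha>0$,
\begin{equation}\label{energy-self}
\norm{\ptl_x\m_{c,\alpha}(t)}_{L^2}^2=c^2\sqrt{2\pi/(\alpha t)}.
\end{equation}

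Beyond these examples, discontinuous data have been treated by two unrelated theories. For $\alpha>0$, Guti\'errez and de Laire \cite{GdL19} adapted the methods of Koch and Tataru \cite{KT01} and Wang \cite{Wang}. They proved global well-posedness for data with small BMO semi-norm which stay away from a point of $\S^2$, and the stability of $\m_{c,\alpha}$ for small $c$. They also observed that the size of the data allowed by their proof tends to zero with $\alpha$, so that no fixed jump can be followed down to $\alpha=0$; see also the survey \cite{dL}. For $\alpha=0$, Banica and Vega constructed solutions with one corner \cite{BV09,BV15}, and solutions starting from polygonal lines with equally spaced corners \cite{BV20}. Jerrard and Smets \cite{JS12,JS15} obtained weak binormal flows of closed curves, which are unique when a smooth solution exists. The well-posedness theorem of Harrop-Griffiths, Killip and Vi\c{s}an \cite{HGKV} for the associated cubic Schr\"odinger equation stops just short of the Dirac masses that represent corners.

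As for the limit $\alpha\to0$, it was established for smooth data by Zhou, Guo and Tan \cite{ZGT}, and for small data in $\dot B^{N/2}_{2,1}(\R^N)$, $N\geq3$, by Guo and Huang \cite{GH}. Both classes consist of continuous maps. To our knowledge, for discontinuous data other than a single step, neither the limit nor any a priori estimate uniform in $\alpha$ was known, even for small jumps.

We obtain both for data of bounded variation and of arbitrary size. Given $\m^0\in BV(\R;\S^2)$, let $x_k$ be its jump points and $\vartheta_k\in(0,\pi]$ the angle between $\m^0(x_k^-)$ and $\m^0(x_k^+)$. Its length measure is
\[
\nu=|D^c\m^0|+\sum_k\vartheta_k\delta_{x_k},
\]
where $D^c\m^0$ is the non-atomic part of the derivative. For $L>0$, $\vartheta_0\in(0,\pi)$ and $r\in(0,\infty]$, we write $\m^0\in\cV(L,\vartheta_0,r)$ if
\[
\nu(\R)\le L\quad\text{and}\quad \nu(I)\le\vartheta_0\ \text{ for every closed interval $I$ of length at most $r$}.
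\]
Every BV map without antipodal jumps belongs to one of these classes.

Let $\cM$ be the set of maps $\R\to\S^2$ that differ by an $L^2$ function from an element of $BV(\R;\S^2)$. We call a solution \emph{regular} on a time interval if $\ptl_x\m$ is continuous on that interval with values in every $H^k(\R)$. For $\alpha\in[0,1]$, data with derivative in $\bigcap_kH^k$ generate a unique regular solution on $[0,\infty)$ \cite{SSB,ZGT,GD}. A solution is \emph{admissible}, with initial condition $\m^0\in\cM$, if it is regular on $\R^+$ and $\norm{\m(t)-\m^0}_{L^2}\to0$ as $t\to0^+$.

\begin{thm}\label{thm:main}
Let $L>0$ and $\vartheta_0\in(0,\pi)$. There exist $\alpha_0,C>0$, depending only on $L$ and $\vartheta_0$, with the following property. For all $r\in(0,\infty]$, $\m^0\in\cV(L,\vartheta_0,r)$ and $\alpha\in(0,\alpha_0]$, equation \eqref{LLG} has an admissible solution $\m_\alpha$ with initial condition $\m^0$ such that, for all $t>0$,
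\begin{gather}
\norm{\ptl_x\m_\alpha(t)}_{L^2}^2\le C\Big(\frac1{\sqrt{\alpha t}}+\frac1r\Big),\label{main-energy}\\
\sup_{0<y<r}\frac1y\int_\R|\m_\alpha(x+y,t)-\m_\alpha(x,t)|^2\,dx\le C.\label{main-besov}
\end{gather}
Moreover, there is a map $\m\in C([0,\infty);L^2_\loc(\R;\S^2))$, depending only on $\m^0$, such that the following holds for every $T>0$.
\begin{enumerate}
\item $\m$ is the Schr\"odinger map with initial condition $\m^0$, in this sense: every sequence of regular solutions of \eqref{SM} whose data converge to $\m^0$ in $L^2$ converges to $\m$ in $C([0,T];L^2_\loc)$.
\item (Vanishing damping limit) $\m_\alpha\to\m$ in $C([0,T];L^2_\loc)$ as $\alpha\to0$. This remains true if the data of $\m_\alpha$ vary with $\alpha$ in $\cV(L,\vartheta_0,r)$ and converge to $\m^0$ in $L^2_\loc$, at any rate.
\item (Energy) Uniformly in $t\in(0,T]$,
\begin{equation}\label{main-law}
\lim_{\alpha\to0}\sqrt{\alpha t}\,\norm{\ptl_x\m_\alpha(t)}_{L^2}^2=\sqrt{\frac8\pi}\,\sum_k\log\frac1{\cos(\vartheta_k/2)}.
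\end{equation}
\end{enumerate}
\end{thm}

Theorem~\ref{thm:main} is a counterpart, for a dispersive equation and without smallness, of the vanishing viscosity theorem of Bianchini and Bressan \cite{BB}. It applies to every polygonal line with finitely many corners and no cusp, and it imposes no condition on the range of $\m^0$. The bound \eqref{main-besov} is a bound in the critical space $B^{1/2}_{2,\infty}$, whose exponent cannot be increased for data with jumps.

The right-hand side of \eqref{main-law} equals $\sqrt{2\pi}\sum_kc_k^2$, where $\cos(\vartheta_k/2)=e^{-\pi c_k^2/2}$. In view of \eqref{energy-self}, each jump contributes the energy of its own self-similar solution, even after the waves emitted by the different jumps have crossed. Formula \eqref{main-law} also shows that \eqref{main-energy} is sharp, and that $C$ must blow up as a jump becomes antipodal.

The product $\m\times\ptl_x\m$ is not defined for general maps satisfying \eqref{main-besov}. This is why (i) defines the solution by approximation, as is done for other integrable equations in \cite{HGKV,GL}. The limit does not depend on the way the solutions $\m_\alpha$ are constructed. This follows from our second result, which is reminiscent of Kato's criterion for the Navier--Stokes equations \cite{Kato}.

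\begin{thm}\label{thm:kato}
Let $\m^0\in BV(\R;\S^2)$ have no antipodal jumps, and let $\m$ be as in Theorem~\ref{thm:main}. Let $\m_j$ be admissible solutions with damping $\alpha_j\geq0$, where $\alpha_j\to0$. If
\[
\norm{\m_j(0)-\m^0}_{L^2}\to0\quad\text{and}\quad\alpha_j\int_0^T\!\!\int_\R|\ptl_x\m_j|^2\,dx\,dt\to0,
\]
then $\m_j\to\m$ in $C([0,T];L^2_\loc)$.
\end{thm}

We next return to the stability question that motivated \cite{GdL19}. For $\A^\pm\in\S^2$ with angle $\vartheta<\pi$, let $\f_{\A^\pm}$ be the rotation of $\f_{c,0}$ that has the limits $\A^\pm$ at $\pm\infty$, where $\cos(\vartheta/2)=e^{-\pi c^2/2}$. If $\vartheta=0$, it is the constant $\A^+$.

\begin{thm}\label{thm:stability}
Let $\A^\pm\in\S^2$ make an angle $\vartheta<\vartheta_0<\pi$, and let $\m_\alpha$ denote the solution given by Theorem~\ref{thm:main}.
\begin{enumerate}
\item For all $\ve,R>0$ there is $\delta>0$ such that, if $\alpha\le\delta$, $\nu(\R)\le\vartheta_0$ and $\norm{\m^0-\m^0_{\A^\pm}}_{L^\infty}\le\delta$, then
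\[
\sup_{t>0}\norm{\m_\alpha(\sqrt t\,\cdot,t)-\f_{\A^\pm}}_{L^2(-R,R)}\le\ve.
\]
\item If $\nu(\R)\le\vartheta_0$ and $\m^0(\pm\infty)=\A^\pm$, then $\m_\alpha(\sqrt t\,\cdot,t)\to\f_{\A^\pm}$ in $L^2_\loc$ as $\alpha\to0$ and $t\to\infty$.
\item If $\m^0$ is as in Theorem~\ref{thm:main} and $\m^0(x_0^\pm)=\A^\pm$, then $\m_\alpha(x_0+\sqrt t\,\cdot,t)\to\f_{\A^\pm}$ in $L^2_\loc$ as $\alpha\to0$ and $t\to0$.
\end{enumerate}
In \textup{(ii)} and \textup{(iii)}, no relation between $\alpha$ and $t$ is required.
\end{thm}

We do not prove that $\m_\alpha$ is unique for a fixed $\alpha>0$ and discontinuous data. Recall that for $\alpha$ close to $1$ a step function generates several admissible solutions \cite[Theorem~1.3]{GdL19}. Also, the constant $\alpha_0$ comes from a compactness argument and is not explicit.

Let us describe the proof. The energy is initially infinite, and the conserved quantities of \eqref{SM} that are finite for our data need not decrease under damping. The damping acts on the frequency $\xi$ at times $t\sim1/(\alpha\xi^2)$, much later than the dispersion does. So we must control a non-integrable perturbation over long times and at infinitely many scales. We follow the transmission coefficient $a(t,\lambda)$ of the Lax pair of \eqref{SM} \cite{Takh} in the slow time $s=\alpha t$. Its zeros are the solitons, and BV data have no solitons of small width.

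The main step is to show that the damping does not create them. One part of $\ptl_sa$ turns out to be the current of a conservation law. We compute its time average exactly, by a virial identity and potential theory, without any information on the long-time asymptotics of \eqref{SM}. This average has a good sign as long as the zeros of $a$ make a small angle with the real axis. The other part is bounded in terms of $\int|\ptl_x\m|^4$, whose average we also compute, and which is small under the same condition. This closes a bootstrap for large data. A Liouville theorem for the fundamental matrix of the Lax pair then identifies the limit.

The idea of following the slow drift of spectral data goes back to the formal theories of Karpman and Maslov \cite{KM} and Kaup and Newell \cite{KN}. Rigorous results in other settings are due to Deift and Zhou \cite{DZ} and to Kuksin and Piatnitski \cite{KP}. The use of $\log a$ to control rough solutions comes from \cite{KVZ,KT18}. For imaginary $\lambda$, equation \eqref{eq-n} below is the bicycle equation \cite{BLPT}, and angle estimates related to Lemma~\ref{lem:BV} appear in \cite{HL,BG}. The map is recovered from the fundamental matrix by Sym's formula \cite{Sym}.

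\medskip
\noindent\textbf{Structure of the paper.} Section~\ref{sec:cauchy} contains the averaging principle and the estimates independent of $\alpha$. In Section~\ref{sec:limit} we pass to the limit and prove Theorems~\ref{thm:main} and~\ref{thm:kato}. Section~\ref{sec:appl} is devoted to Theorem~\ref{thm:stability}. Auxiliary estimates are gathered in the Appendix.

\medskip
\noindent\textbf{Notations.} We write $\R^+=(0,\infty)$, $\C^+=\{\Im\lambda>0\}$ and always $\lambda=\xi+i\eta$. A dot stands for $\ptl_\lambda=\frac12(\ptl_\xi-i\ptl_\eta)$, and $\norm{\cdot}_p$ is the norm of $L^p(\R)$. Matrices carry the operator norm. We set
\[
\w=\m\times\m_x,\qquad\btau=\m_{xx}+|\m_x|^2\m,\qquad\cE=\norm{\m_x}_2^2,\qquad\cQ=\norm{\m_x}_4^4 .
\]
Then \eqref{LLG} reads $\m_t=\beta\,\m\times\btau+\alpha\btau$, and regular solutions satisfy
\begin{equation}\label{basic}
\frac{d\cE}{dt}=-2\alpha\norm{\btau}_2^2,\qquad\norm{\m_t}_2=\norm{\btau}_2,\qquad\norm{\m_{xx}}_2^2=\norm{\btau}_2^2+\cQ.
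\end{equation}

\section{The Cauchy problem with weak damping}\label{sec:cauchy}

\subsection{The spectral problem}

For $\bv\in\R^3$ let $\sigma(\bv)=\sum v_k\sigma_k$, where $\sigma_k$ are the Pauli matrices, so that $\sigma(\bv)\sigma(\bv')=(\bv\cdot\bv')I+i\sigma(\bv\times\bv')$. Given $\m:\R\to\S^2$, the matrix $P=\frac12(I-\sigma(\m))$ is an orthogonal projection of rank one. Define $\Phi$ by
\[
\ptl_x\Phi(x,y)=i\lambda P(x)\Phi(x,y),\qquad\Phi(y,y)=I.
\]
This matrix is entire in $\lambda$, unitary for real $\lambda$, and $\det\Phi=e^{i\lambda(x-y)}$. For $\eta>0$, $y\le x$ and $v\in\C^2$,
\begin{equation}\label{contraction}
\begin{aligned}
|\Phi(x,y)v|^2+2\eta\int_y^x|P(x')\Phi(x',y)v|^2\,dx'&=|v|^2,\\
|v^*\Phi(x,y)|^2+2\eta\int_y^x|v^*\Phi(x,x')P(x')|^2\,dx'&=|v|^2.
\end{aligned}
\end{equation}

Let now $\m\in\cM$, and let $\A^\pm$ be the limits at $\pm\infty$ of a BV map that differs from $\m$ by an $L^2$ function. Fix unit vectors $e_\pm$ with $\sigma(\A^\pm)e_\pm=e_\pm$. For $\lambda\in\C^+$ we define the Jost solutions (a column and a row) and the transmission coefficient by
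\[
f(x)=\lim_{y\to-\infty}\Phi(x,y)e_-,\qquad g(x)=\lim_{y\to+\infty}e_+^*\Phi(y,x),\qquad a=gf.
\]
We also set $h=-\log|a|$, and we let $\n\in\S^2$ be the vector with components $n_k=f^*\sigma_kf/|f|^2$. Replacing $\m(x)$ by $\m(\rho x)$, $\rho>0$, changes $a(\lambda)$ into $a(\lambda/\rho)$.

\begin{lemma}\label{lem:jost}
Let $\m\in\cM$. The functions $f,g,a$ are well defined and holomorphic in $\lambda\in\C^+$, $a$ does not depend on $x$, $f(-\infty)=e_-$ and $g(+\infty)=e_+^*$. Moreover:
\begin{enumerate}
\item $|f|$ decreases from $1$ to $|a|$, $|g|$ increases from $|a|$ to $1$, and
\[
\norm{Pf}_2^2=\norm{gP}_2^2=\frac{1-|a|^2}{2\eta},\qquad\dot a=i\int_\R gPf.
\]
\item The vector $\n$ satisfies
\begin{equation}\label{eq-n}
\n_x=\xi\,\m\times\n+\eta\big(\m-(\m\cdot\n)\n\big),\qquad 2h=\eta\int_\R(1-\m\cdot\n).
\end{equation}
In particular $|\n_x|\le|\lambda||\m-\n|$ and $\norm{\m-\n}_2^2=4h/\eta$.
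\item If $\tilde\m-\m\in L^2$, then $|\tilde f-f|$, $|\tilde g-g|$ and $|\tilde a-a|$ are at most $|\lambda|(2\eta)^{-1/2}\norm{\tilde\m-\m}_2$.
\item If $\m_j\in\cM$ and $\m_j\to\m$ in $L^2_\loc$, then along a subsequence $f_j\to c_-f$, $g_j\to c_+g$ and $a_j\to c_-c_+a$ locally uniformly, with scalars $|c_\pm(\lambda)|\le1$.
\item If $\m_x\in L^2$, then $\norm{Pf}_p,\norm{gP}_p\le\norm{\m_x}_p/(2\eta)$ for $2\le p\le\infty$, and $1-|a|^2\le\cE/(2\eta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\tilde P-P=\tilde P(\tilde P-P)+(\tilde P-P)P$. Hence Duhamel's formula, \eqref{contraction} and the Cauchy--Schwarz inequality give
\begin{equation}\label{lip}
|\tilde\Phi(x,y)-\Phi(x,y)|\le|\lambda|(2\eta)^{-1/2}\norm{\tilde\m-\m}_{L^2(y,x)}.
\end{equation}
If $\m\in BV$, choose near $-\infty$ a unit vector $e(y)\in\ker P(y)$, of bounded variation, with $e(-\infty)=e_-$. The derivative of $y\mapsto\Phi(x,y)e(y)$ is $\Phi(x,y)e'(y)$, so $\Phi(x,y)e_-\to e_-$ as $y\le x\to-\infty$. By \eqref{lip} this remains true for $\m\in\cM$, locally uniformly in $\lambda$. Since $\Phi(x,y)$ is a contraction for $y\le x$, the limit $f$ exists and $f(-\infty)=e_-$. The same argument applies to $g$, and (iii) follows from \eqref{lip}.

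By \eqref{contraction}, $Pf\in L^2$. Hence the component of $f(x)$ orthogonal to $e_+$ tends to zero along a sequence $x\to+\infty$, and $|f(+\infty)|=|a|$. The row $g$ is treated likewise. To complete (i), integrate $(g\dot f)_x=igPf$ and use that $\dot f(-\infty)=0$ and $\dot g(+\infty)=0$. Assertion (ii) follows by differentiating $\n$ and $\log|f|^2$.

In (iv), Montel's theorem gives a limit of $f_j$, which is a solution bounded by $1$ of the equation for $f$. Its Wronskian with $f$ is bounded and is a multiple of $e^{i\lambda x}$, so it vanishes. The argument for $g_j$ is the same. Finally, (v) follows from $(Pf)_x=i\lambda Pf+P_xf$, from its analogue for $gP$, and from (i).
\end{proof}

The next lemma contains all the spectral information that we need about BV data.

\begin{lemma}\label{lem:BV}
Let $\m\in\cV(L,\vartheta_0,r)$. There is $C_0>0$, depending only on $\vartheta_0$, such that
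\[
h(\lambda)\le C_0L\quad\text{for }\eta\geq C_0/r.
\]
Moreover, $h(\lambda)\to h_\infty:=-\sum_k\log\cos(\vartheta_k/2)$ as $\eta\to\infty$.
\end{lemma}

\begin{proof}
Take $\m$ right-continuous, and let $\theta(x)$ be the angle between $\m(x)$ and $\n(x)$, so that $\theta(-\infty)=0$. When $\m$ is constant, \eqref{eq-n} gives $\theta'=-\eta\sin\theta$. Freezing $\m$ on the intervals of a fine partition and using the triangle inequality on $\S^2$, we get in general $d\theta\le-\eta\sin\theta\,dx+d\nu$. Set $\vartheta_1=(\vartheta_0+\pi)/2$ and $\omega=\sin(\vartheta_1)/\vartheta_1$. If $\theta\le\vartheta_1$ on $(-\infty,x)$, then
\begin{equation}\label{angle}
\theta(x)\le\int_{(-\infty,x]}e^{-\omega\eta(x-y)}\,d\nu(y)\le\frac{\vartheta_0}{1-e^{-\omega\eta r}}.
\end{equation}
The right-hand side is less than $\vartheta_1$ if $\eta r\geq C_0$. By right-continuity, \eqref{angle} then holds for all $x$, and $\theta(+\infty)=0$.

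We apply the chain rule to $\log(1+\m\cdot\n)$, which has the same limit at both ends. Since $\m\cdot\n_x=\eta(1-(\m\cdot\n)^2)$, we obtain
\[
2h=-\int_\R\frac{\n\cdot D^c\m}{1+\m\cdot\n}-\sum_k\log\frac{1+\m(x_k^+)\cdot\n(x_k)}{1+\m(x_k^-)\cdot\n(x_k)}.
\]
Thus $2h\le L/(1+\cos\vartheta_1)$. By \eqref{angle}, $\n(x)\to\m(x^-)$ for every $x$ as $\eta\to\infty$. Since $\m\cdot D^c\m=0$, the limit of $h$ follows by dominated convergence.
\end{proof}

\subsection{Evolution of the Jost solutions}

In this subsection $\m$ is a regular solution of \eqref{LLG} with values in $\cM$. We introduce
\[
V=-\frac{i\lambda}2\sigma(\w)-i\lambda^2P,\qquad
\cA=-\frac i{2a}\int_\R g\,\sigma(\w)f,\qquad
\cJ=\eta\int_\R\w\cdot\n.
\]
The function $\cA$ is holomorphic where $a\neq0$. The function $\cJ$ is real, and since $\w\cdot\m=0$, Lemma~\ref{lem:jost}(ii) gives
\begin{equation}\label{bound-J}
|\cJ|\le2\sqrt{\eta\,\cE h}.
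\end{equation}

\begin{lemma}\label{lem:evol}
We have $\ptl_tf=\beta Vf+\alpha F$ and $\ptl_tg=-\beta gV+\alpha G$, where $F$ and $G$ are holomorphic in $\lambda$ and
\begin{align}
|F|+|G|&\le|\lambda|\big(|\m_x|+\cE+|\lambda|\sqrt{2\cE/\eta}\,\big),\label{bound-F}\\
|\ptl_ta|&\le\alpha|\lambda|\big(\cE+|\lambda|\sqrt{2\cE/\eta}\,\big).\label{bound-a}
\end{align}
Where $a\neq0$,
\begin{equation}\label{eq-h}
\Big|\frac1\alpha\ptl_th-\Re\Big(\frac{i\lambda}2\cE-\lambda^2\cA\Big)\Big|\le\frac{|\lambda|}{|a|}\sqrt{\frac{\cQ}{2\eta}}\qquad(\alpha>0).
\end{equation}
\end{lemma}

\begin{proof}
If $\bv\in L^2$ and $\bv\cdot\m=0$, then $\sigma(\bv)=P\sigma(\bv)+\sigma(\bv)P$. By \eqref{contraction},
\begin{equation}\label{bilinear}
\Big|\int_{-\infty}^x\Phi(x,y)\sigma(\bv)f\,dy\Big|\le\sqrt{2/\eta}\,\norm{\bv}_2,\qquad
\int_\R|g\,\sigma(\bv)f|\le\sqrt{2/\eta}\,\norm{\bv}_2.
\end{equation}
These bounds allow us to differentiate the limit defining $f$:
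\[
\ptl_tf=-\frac{i\lambda}2\int_{-\infty}^x\Phi(x,y)\sigma(\m_t)f\,dy.
\]
Since $\w\times\m=\m_x$, we have $V_x+i\lambda[V,P]=-\frac{i\lambda}2\sigma(\m\times\btau)$. As $Vf$ vanishes at $-\infty$, the contribution of $\beta\,\m\times\btau$ to $\ptl_t f$ is $\beta Vf$. The contribution of $\alpha\btau$ is $\alpha F$. Using
\[
\ptl_y\big(\Phi(x,y)\sigma(\m_x)f\big)=\Phi(x,y)\,\sigma(\m_{xx}-\lambda\w)f,
\]
where $\sigma$ is extended linearly to $\C^3$, we find
\[
F=-\frac{i\lambda}2\int_{-\infty}^x\Phi\,\sigma(\btau)f\,dy=-\frac{i\lambda}2\Big(\sigma(\m_x)f+\int_{-\infty}^x\Phi\,\sigma(\lambda\w+|\m_x|^2\m)f\,dy\Big).
\]
The formula for $G$ is symmetric, with an integral over $(x,\infty)$. In $\ptl_ta=\alpha(gF+Gf)$ the boundary terms cancel, so
\[
\ptl_ta=-\frac{i\alpha\lambda}2\int_\R g\,\sigma(\lambda\w+|\m_x|^2\m)f
=\alpha\Big(\lambda^2a\cA-\frac{i\lambda}2a\cE+i\lambda\int_\R|\m_x|^2gPf\Big).
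\]
Now \eqref{bound-F} and \eqref{bound-a} follow from \eqref{bilinear}. The last integral is at most $\cQ^{1/2}\norm{Pf}_2$ in modulus, which gives \eqref{eq-h}.
\end{proof}

The following virial identity will determine the time average of $\cA$.

\begin{lemma}\label{lem:virial}
On the open set of $(t,\lambda)$ where $a\neq0$, there are functions $\cB$ and $\mathcal R$ such that, in the sense of distributions,
\begin{equation}\label{virial}
\ptl_t\cB=\beta\big(\ptl_\lambda\cJ+2h-4i\eta\,\ptl_\lambda h-\cA\big)+\alpha\mathcal R.
\end{equation}
They are bounded in terms of upper bounds for $|\lambda|$, $1/\eta$, $1/|a|$, $\cE$ and $\norm{\btau}_2$.
\end{lemma}

\begin{proof}
Decomposing $\dot f$ along $f$ and its orthogonal complement, we see that
\[
b:=\frac{f^*\dot f}{|f|^2}-\frac{g\dot f}{gf}=-\frac{\det(f,\dot f)\,\overline{\det(f,g^*)}}{(gf)\,|f|^2}.
\]
For $v:\R\to\C^2$, set $\norm{v}_*=\norm{v}_\infty+\norm{Pv}_2$. Since $\ker P$ is a line,
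\[
\norm{\det(v,v')}_2\le\norm{v}_*\norm{v'}_*.
\]
We claim that $f$, $\dot f$, $g^*$, $F$, $\dot F$ and $G^*$ are bounded in this norm, in terms of the quantities in the statement. For $f$ and $g^*$ this is Lemma~\ref{lem:jost}(i). By \eqref{bilinear}, $\norm{F}_\infty\le|\lambda|\norm{\btau}_2/\sqrt{2\eta}$, and the equation
\[
(PF)_x=i\lambda PF+P_xF-\tfrac{i\lambda}2P\sigma(\btau)f
\]
bounds $\norm{PF}_2$. The same applies to $G$, and Cauchy's formula gives the bounds for $\dot f$ and $\dot F$.

Recall that $|f|\geq|a|$. The second expression for $b$ shows that $\cB=\int_\R b\,dx$ is bounded as required. It also shows that the terms of $\ptl_tb$ containing $F$, $\dot F$ or $G$ are $O(\alpha)$ in $L^1(\R)$. Their integral is $\alpha\mathcal R$.

We compute the other terms from the first expression, noting that $f^*\dot f/|f|^2=\ptl_\lambda\log|f|^2$. They add up to $\beta$ times
\[
\ptl_\lambda\Big(2\Re\frac{f^*Vf}{|f|^2}\Big)-\frac{g\dot Vf}a
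=\ptl_\lambda\big(\eta\,\w\cdot\n+2\xi\eta(1-\m\cdot\n)\big)+\frac i{2a}\,g\,\sigma(\w)f+\frac{2i\lambda}a\,gPf.
\]
By Lemma~\ref{lem:jost}, the integral of this expression in $x$ is $\ptl_\lambda(\cJ+4\xi h)-\cA+2\lambda\dot a/a$. Since $\dot a/a=-2\ptl_\lambda h$, we obtain \eqref{virial}.
\end{proof}

\subsection{The averaged equation}

For $\lambda\in\C^+$ and $\zeta=p+iq$ with $q\geq0$, consider the kernels
\[
k(\lambda,\zeta)=\frac1{2q}\log\frac{|\lambda-\bar\zeta|}{|\lambda-\zeta|},\qquad
\ell(\lambda,\zeta)=\Re\Big(\frac{i\zeta^2}{\lambda-\zeta}+\frac{i\bar\zeta^2}{\lambda-\bar\zeta}\Big).
\]
For $q=0$ we set $k=\eta/|\lambda-p|^2$, and then $\ell=2p^2k$. Since $|\lambda-\bar\zeta|^2=|\lambda-\zeta|^2+4\eta q$, and by direct integration,
\begin{equation}\label{kernel}
0\le k\le\frac\eta{|\lambda-\zeta|^2},\qquad
\int_\R k\,d\xi\le\pi,\qquad
k=\frac12\int_{-1}^1\Re\frac{i}{\lambda-p-iqy}\,dy.
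\end{equation}
From now until the end of this section, time is measured by the slow variable $s=\alpha t$.

\begin{prop}\label{prop:average}
Let $K>0$, and let $\m_j$ be admissible solutions with damping $\alpha_j\to0^+$ such that $\cE_j(s)\le K/\sqrt s$ for $0<s\le1$. Along a subsequence, $a_j\to a$ locally uniformly on $[0,1]\times\C^+$. On compact subsets of $(0,1]$, $\cE_j\to\cE$ uniformly and $\cQ_j\rightharpoonup\cQ$ weakly-$*$ in $L^\infty$. With $h=-\log|a|$ and $C=C(K)$, the following holds.
\begin{enumerate}
\item For each $s\in(0,1]$ there is a positive measure $\mu_s$ on $\overline{\C^+}$ such that
\[
h(s,\lambda)=\int k(\lambda,\zeta)\,d\mu_s(\zeta),\qquad\int d\mu_s=\frac{\cE(s)}4,\qquad\int|\zeta|^2\,d\mu_s\le Cs^{-3/2}.
\]
Its restriction to $\C^+$ is carried by the zeros of $a(s,\cdot)$.
\item For almost every $s$, $\ \cQ(s)=\frac{32}3\int q^2\,d\mu_s$.
\item For each $\lambda\in\C^+$, the function $h(\cdot,\lambda)$ is locally Lipschitz on $\{s>0:a(s,\lambda)\neq0\}$, and almost everywhere on this set
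\[
\Big|\ptl_sh+\int\ell(\lambda,\zeta)\,d\mu_s(\zeta)\Big|\le\frac{|\lambda|}{|a|}\sqrt{\frac{\cQ}{2\eta}}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:parabolic}, $\norm{\btau_j}_2^2+\cQ_j\le Cs^{-3/2}$. Together with \eqref{basic}, \eqref{bound-a} and Montel's theorem, this gives the subsequence. By Lemma~\ref{lem:expansion} and scaling, for $\kappa\geq C/\sqrt s$,
\begin{equation}\label{expansions}
\Big|h_j(s,i\kappa)-\frac{\cE_j}{4\kappa}\Big|\le\frac C{s^{3/2}\kappa^3},\qquad
\Big|(\Re\cA_j-2h_j)(s,i\kappa)-\frac{\cQ_j}{8\kappa^3}\Big|\le\frac C{s^2\kappa^4}.
\end{equation}

\emph{Step 1: proof of} (i). The function $a(s,\cdot)$ is bounded by $1$, and $h(s,i\kappa)\to0$ as $\kappa\to\infty$. Its canonical factorization \cite[Chapter~11]{Duren} therefore has no exponential factor. This gives the representation of $h$, where each zero $\zeta$ carries the mass $2q$, counted with multiplicity. By Lemma~\ref{lem:jost}(v), $q\le\cE/2$ on the support of $\mu_s$. The last formula in \eqref{kernel} shows that
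\[
\kappa k(i\kappa,\zeta)\le1+\frac{q^2}{\kappa^2}\quad\text{for }\kappa\geq2q,\qquad
\lim_{\kappa\to\infty}\kappa^2\big(1-\kappa k(i\kappa,\zeta)\big)=p^2-\frac{q^2}3.
\]
By \eqref{expansions}, $\kappa h(s,i\kappa)\to\cE/4$. So $\mu_s$ is finite by Fatou's lemma, and its mass is $\cE/4$ by dominated convergence. A second use of \eqref{expansions} and Fatou's lemma gives $\int(p^2-q^2/3)\,d\mu_s\le Cs^{-3/2}$. Since $\int q^2d\mu_s\le\cE^3$, (i) follows.

\emph{Step 2: the average of $\cA_j$.} Let $\mathcal O=\{(s,\lambda)\in(0,1)\times\C^+:a(s,\lambda)\neq0\}$. By \eqref{bound-J} and \eqref{bilinear}, $\cJ_j$ and $\cA_j$ are bounded on each compact subset of $\mathcal O$ for large $j$. Let $\cJ$ and $\cA$ be their weak-$*$ limits, along a further subsequence. The left-hand side of \eqref{virial} equals $\alpha_j\ptl_s\cB_j$, so it tends to zero in $\mathcal D'(\mathcal O)$. We deduce that for almost every $s$, away from the zeros of $a(s,\cdot)$, the function $\cA$ is holomorphic, \eqref{bound-J} holds, and
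\begin{equation}\label{virial-limit}
\ptl_\lambda\cJ+2h-4i\eta\,\ptl_\lambda h=\cA.
\end{equation}
Fix such an $s$ and define
\[
\cJ_*=4\int(p-\xi)\,k\,d\mu_s,\qquad\cA_*=\int\Big(\frac i{\lambda-\zeta}+\frac i{\lambda-\bar\zeta}\Big)d\mu_s.
\]
This pair also solves \eqref{virial-limit}, because
\[
\ptl_\lambda\big(4(p-\xi)k\big)+2k-4i\eta\,\ptl_\lambda k=-4(\lambda-p)\ptl_\lambda k=\frac i{\lambda-\zeta}+\frac i{\lambda-\bar\zeta}.
\]
Moreover $\cJ_*$ satisfies \eqref{bound-J}, by the Cauchy--Schwarz inequality and $(p-\xi)^2k\le\eta$.

Hence the real function $W=\cJ-\cJ_*$ is harmonic away from the zeros of $a(s,\cdot)$, and $W^2\le16\,\eta\,\cE h$. Near a zero, $W$ grows at most like the square root of a logarithm, so the singularity is removable. Thus $W$ is harmonic in $\C^+$, and by \eqref{kernel},
\[
\int_\R W(\xi+i\eta)^2\,d\xi\le4\pi\cE^2\eta.
\]
The mean value property on discs of radius $\eta/2$ shows that $W$ is bounded. Its boundary values vanish, so $W=0$. We conclude that $\cA=\cA_*$.

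\emph{Step 3: conclusion.} Since $\cA_j$ is holomorphic in $\lambda$, the mean value property shows that $\cA_j(\cdot,\lambda)\rightharpoonup\cA_*(\cdot,\lambda)$ for each fixed $\lambda$, locally on $\{s:(s,\lambda)\in\mathcal O\}$. By the last formula in \eqref{kernel},
\[
\Re\Big(\frac i{\lambda-\zeta}+\frac i{\lambda-\bar\zeta}\Big)-2k=-\Re\frac{4iq^2}{3(\lambda-p)^3}+O\Big(\frac{q^4}{|\lambda-p|^5}\Big)\quad\text{for }\eta\geq2q.
\]
Therefore $\kappa^3(\Re\cA_*-2h)(s,i\kappa)\to\frac43\int q^2d\mu_s$ as $\kappa\to\infty$. Comparing with the weak limit of \eqref{expansions}, we obtain (ii).

Finally, we pass to the limit in \eqref{eq-h}. By concavity, any weak limit of $\sqrt{\cQ_j}$ is at most $\sqrt\cQ$. Using $\lambda^2/(\lambda-\zeta)=\lambda+\zeta+\zeta^2/(\lambda-\zeta)$ and $\cE=4\int d\mu_s$, we find
\[
\Re\Big(\frac{i\lambda}2\cE-\lambda^2\cA_*\Big)=-\int\ell\,d\mu_s,
\]
which proves (iii).
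\end{proof}

\subsection{Estimates independent of the damping}

We can now prove the main a priori estimate.

\begin{thm}\label{thm:apriori}
Let $\delta\in(0,1)$ and $K=16\log(2/\delta)$. There is $\gamma_0>0$ such that, for each $\gamma\in(0,\gamma_0]$, one can find $\ve=\ve(\delta,\gamma)>0$ with the following property. Let $0<\alpha\le\ve$ and $\eta_0>0$. Let $\m$ be a regular solution of \eqref{LLG} on $[0,\infty)$ such that $\m(0)\in\cM$ and
\[
|a(0,\lambda)|\geq\delta\quad\text{for }\eta\geq\eta_0.
\]
Then, for $0\le s=\alpha t\le\ve/\eta_0^2$,
\begin{equation}\label{bootstrap}
\sqrt s\,\cE(s)<K\qquad\text{and}\qquad|a(s,\lambda)|>\frac\delta2\quad\text{for }\eta\geq\max(\eta_0,\gamma|\xi|).
\end{equation}
\end{thm}

\begin{proof}
Set $M=\log(2/\delta)$ and $\Gamma=\{\lambda\in\C^+:\eta\geq\gamma|\xi|\}$. Below, $C$ depends only on $\delta$. The inequalities \eqref{bootstrap} hold at $s=0$. They persist for a short time, since Lemma~\ref{lem:jost}(v) shows that $|a|\to1$ at infinity in $\Gamma$, uniformly in $s$.

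Suppose that no $\ve$ works for a given $\gamma$. Then there are solutions $\m_j$ with $\alpha_j\to0$, and first times $s_j$ at which one of the inequalities \eqref{bootstrap} becomes an equality, with $s_j\eta_{0,j}^2\to0$. By scaling we may assume that $s_j=1$ and $\eta_{0,j}\to0$. Proposition~\ref{prop:average} applies, and the limit satisfies
\[
|a(0,\cdot)|\geq\delta\ \text{ on }\C^+,\qquad|a(s,\cdot)|\geq\delta/2\ \text{ on }\Gamma,\quad0\le s\le1.
\]
In particular $q\le\gamma|p|$ on the support of $\mu_s$, and Proposition~\ref{prop:average}(i)--(ii) gives
\begin{equation}\label{Q-small}
\cQ(s)\le C\gamma^2s^{-3/2}.
\end{equation}
Since $|a|$ is bounded by each of its Blaschke factors, we also have
\begin{equation}\label{separation}
|\lambda-\zeta|\geq\frac\delta2\,|\lambda-\bar\zeta|\quad\text{for }\lambda\in\Gamma,\ \zeta\in\operatorname{supp}\mu_s.
\end{equation}

\emph{Step 1: $\ell\geq0$ on $\Gamma\times\operatorname{supp}\mu_s$.} With $d=\xi-p$, a computation gives
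\[
\ell=\frac{2\eta}{|\lambda-\zeta|^2|\lambda-\bar\zeta|^2}\Big[(p^2-q^2)(d^2+\eta^2-q^2)-4pq^2d\Big].
\]
We have $q\le\gamma|p|\le\eta+\gamma|d|$. By \eqref{separation}, $q|d|\le|\lambda-\bar\zeta||\lambda-\zeta|\le\frac2\delta|\lambda-\zeta|^2$. It follows that
\[
d^2+\eta^2-q^2=|\lambda-\zeta|^2+2q(\eta-q)\geq\Big(1-\frac{4\gamma}\delta\Big)|\lambda-\zeta|^2,\qquad
|4pq^2d|\le\frac{8\gamma}\delta\,p^2|\lambda-\zeta|^2.
\]
Hence $\ell\geq0$ if $\gamma\le\delta/16$.

\emph{Step 2: the bound on $a$ is not attained.} Let $\lambda\in\Gamma$, so that $\eta\geq\gamma|\lambda|/2$. We integrate Proposition~\ref{prop:average}(iii) over $(0,1)$. Using Step~1 and \eqref{Q-small}, we get
\[
h(1,\lambda)\le\log\frac1\delta+C\frac{|\lambda|}{\sqrt\eta}\int_0^1\gamma s^{-3/4}\,ds\le\log\frac1\delta+C\sqrt{\gamma|\lambda|}.
\]
On the other hand, \eqref{kernel} gives $k\le4/|\lambda|$ when $|\zeta|\le|\lambda|/2$, and \eqref{separation} gives $k\le C/\eta$ on all of $\operatorname{supp}\mu_1$. Since $\mu_1(|\zeta|>|\lambda|/2)\le C/|\lambda|^2$,
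\[
h(1,\lambda)\le\frac C{|\lambda|}+\frac C{\gamma|\lambda|^3}.
\]
We use the first bound for $|\lambda|\le\gamma^{-1/2}$ and the second otherwise. If $\gamma_0$ is small, we obtain
\begin{equation}\label{improved}
h(1,\lambda)\le\log\frac1\delta+C\gamma^{1/4}<\log\frac2\delta\quad\text{on }\Gamma.
\end{equation}

Suppose that, along a subsequence, $|a_j(1,\lambda_j)|=\delta/2$ with $\lambda_j\in\Gamma$ and $\Im\lambda_j\geq\eta_{0,j}$. The points $\lambda_j$ are bounded, by Lemma~\ref{lem:jost}(v). They stay away from $0$, because \eqref{bound-a} yields
\[
\frac\delta2\le|a_j(1,\lambda_j)-a_j(0,\lambda_j)|\le C\big(|\lambda_j|+\gamma^{-1/2}|\lambda_j|^{3/2}\big).
\]
Thus they accumulate at a point of $\Gamma$, which contradicts \eqref{improved}.

\emph{Step 3: the bound on $\cE$ is not attained.} It remains to exclude that $\cE_j(1)=K$ for large $j$. In that case $\cE_j\geq K$ on $[1/2,1]$. We drop the index $j$ for a moment and take $\lambda=i\kappa$ with $\kappa\geq1$, so that $h\le M$. By Lemma~\ref{lem:jost}(ii),
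\[
\cE=-\int_\R\m_{xx}\cdot(\m-\n)+\int_\R\m_x\cdot\n_x\le2\sqrt{M/\kappa}\,\norm{\m_{xx}}_2+2\sqrt{\kappa M\cE}.
\]
The choice $\kappa=\cE/K$ gives the Nash-type inequality $\cE^3\le K^2\norm{\m_{xx}}_2^2$. We integrate it over $[1/2,1]$, using \eqref{basic} and $\cE_j(1/2)\le\sqrt2K$:
\[
\frac K2\le\frac{\cE_j(1/2)-\cE_j(1)}2+\int_{1/2}^1\cQ_j\,ds\le\frac{\sqrt2-1}2K+\int_{1/2}^1\cQ_j\,ds.
\]
Letting $j\to\infty$, we contradict \eqref{Q-small} if $\gamma_0$ is small enough.
\end{proof}

\section{The vanishing damping limit}\label{sec:limit}

We return to the original time variable $t$.

\subsection{A convergence criterion. Proof of Theorem~\ref{thm:kato}}

We first note that BV data have smooth approximations with controlled length.

\begin{lemma}\label{lem:approx}
Every $\m^0\in\cV(L,\vartheta_0,r)$ is the limit in $L^2$ of maps in $\cV(2L,(\vartheta_0+\pi)/2,r)$ whose derivative belongs to every $H^k$.
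\end{lemma}

\begin{proof}
Filling the jumps with geodesic arcs, we write $\m^0=\boldsymbol c\circ\psi$, where $\boldsymbol c$ is a $1$-Lipschitz curve in $\S^2$ and $\psi(x)=\nu((-\infty,x])$. Let $\varrho_\epsilon$ be a nonnegative mollifier. The map $\boldsymbol c\circ(\psi*\varrho_\epsilon)$ is Lipschitz, its speed is at most $\nu*\varrho_\epsilon$, and its $L^1$ distance to $\m^0$ is $O(\epsilon)$. We mollify it at a much smaller scale and project onto $\S^2$. This multiplies the bounds on the length by $1+o(1)$.
\end{proof}

We prove the following stronger form of Theorem~\ref{thm:kato}, in which the data converge only locally.

\begin{thm}\label{thm:criterion}
Let $\m^0\in BV(\R;\S^2)$ have no antipodal jumps. There is $\m\in C([0,\infty);L^2_\loc(\R;\S^2))$, with $\m(0)=\m^0$, which has the following property. Let $\m_j$ be admissible solutions with damping $\alpha_j\geq0$, $\alpha_j\to0$, such that:
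\begin{enumerate}[label=\textup{(\alph*)}]
\item $\m_j(0)\to\m^0$ in $L^2_\loc$;
\item for some $\delta,\eta_0>0$, $\ \liminf_j|a_j(0,\lambda)|\geq\delta$ whenever $\eta\geq\eta_0$;
\item $D_j:=\alpha_j\int_0^T\cE_j\,dt\to0$.
\end{enumerate}
Then $\m_j\to\m$ in $C([0,T];L^2_\loc)$.
\end{thm}

\begin{proof}
Let $t_j\to t$ in $[0,T]$. We shall show that $\m_j(t_j)$ has a subsequence converging in $L^2_\loc$, and that the limit depends only on $\m^0$ and $t$. This is enough. Indeed, by Lemmas~\ref{lem:BV} and~\ref{lem:approx}, there are regular solutions of \eqref{SM} satisfying (a)--(c) for all $T$, and their limit defines $\m$. The convergence along every sequence $t_j\to t$ then gives both the continuity of $\m$ and the uniformity in time.

Let $f^0,g^0,a^0$ be associated with $\m^0$. By Lemma~\ref{lem:jost}(iv), we may assume that at time zero $f_j\to c_-f^0$, $g_j\to c_+g^0$ and $a_j\to\tilde a=c_-c_+a^0$. Note that $|c_\pm|\geq|\tilde a|$, and that $|\tilde a|\geq\delta$ for $\eta\geq\eta_0$.

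Set $\Lambda_j=1+\int_0^T\sqrt{\cE_j}\,dt$. This number is finite, and $\alpha_j\Lambda_j^2\le2\alpha_j+2TD_j\to0$. Choose $x_j\in[0,1]$ such that $\int_0^T|\ptl_x\m_j(x_j,t)|\,dt\le\Lambda_j$. By Lemma~\ref{lem:evol}, for $|\lambda|\le2R$,
\begin{equation}\label{errors}
\sup_{t\le T}|a_j(t)-a_j(0)|+\alpha_j\int_0^T(|F_j|+|G_j|)(x_j,t)\,dt\le C_R\big(D_j+\alpha_j\Lambda_j(1+\eta^{-1/2})\big).
\end{equation}
The right-hand side tends to zero for each fixed $\lambda\in\C^+$. It is also bounded by some $\epsilon_j\to0$ on the whole set $\{|\lambda|\le2R,\ \eta\geq1/\Lambda_j\}$.

\emph{Step 1: compactness of the maps.} For $\lambda=i\kappa$ with $\kappa\geq\eta_0$, \eqref{errors} and Lemma~\ref{lem:jost}(ii) give
\[
\limsup_j\norm{\m_j(t_j)-\n_j(t_j)}_2^2\le\frac4\kappa\log\frac1\delta.
\]
The maps $\n_j(t_j)$ are $\kappa$-Lipschitz, and $\kappa$ is arbitrarily large. Hence $\m_j(t_j)$ is precompact in $L^2_\loc$.

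\emph{Step 2: compactness of the propagators.} Let $\Psi_j(t,t')$, $0\le t'\le t\le T$, solve $\ptl_t\Psi_j=\beta_jV_j(x_j,t)\Psi_j$ with $\Psi_j(t',t')=I$. It is entire in $\lambda$, unitary for real $\lambda$, and $\det\Psi_j=e^{-i\beta_j\lambda^2(t-t')}$. We claim that $Z_j(\lambda)=\sup_{t',t}|\Psi_j(t,t')|$ is locally bounded, uniformly in $j$. Since $\Psi_j(\bar\lambda)^*=\Psi_j(\lambda)^{-1}$, it suffices to consider $\eta\geq0$.

The Hermitian part of $V_j$ has norm at most $|\eta|(|\ptl_x\m_j|/2+2|\xi|)$. Thus
\begin{equation}\label{strip}
Z_j\le C_R\quad\text{for }|\lambda|\le2R,\ |\eta|\le1/\Lambda_j.
\end{equation}
For a row $g=(g_1,g_2)$, let $\hat g$ be the column with entries $-g_2$ and $g_1$. Then $\det(f,\hat g)=a$. Consider the matrix $Y_j=(f_j,e^{-i\beta_j\lambda^2t}\hat g_j)$ at $x=x_j$. By Lemma~\ref{lem:evol}, it solves $\ptl_tY_j=\beta_jV_jY_j$ up to an error whose $L^1(0,T)$ norm is controlled by \eqref{errors}. So, for $|\lambda|\le2R$ and $\eta\geq1/\Lambda_j$,
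\begin{equation}\label{duhamel}
|Y_j(t)-\Psi_j(t,t')Y_j(t')|\le C_R\,\epsilon_jZ_j.
\end{equation}
Multiplying by the adjugate of $Y_j(t')$ and using \eqref{errors} again, we get on this set
\begin{equation}\label{a-small}
|a_j(0,\lambda)|\le C_R\big(\epsilon_j+1/Z_j(\lambda)\big).
\end{equation}

Suppose that, along a subsequence, an entry $\psi_j$ of some $\Psi_j(t,t')$ has modulus $N_j\to\infty$ at a point with $|\lambda|\le R$ and $\eta\geq0$. By the maximum principle, the component of $\{|\psi_j|>N_j/2\}$ containing this point is unbounded. By \eqref{strip}, it contains an arc joining $|\lambda|=R$ to $|\lambda|=2R$ inside $\{|\lambda|\le2R,\ \eta>1/\Lambda_j\}$. By \eqref{a-small}, $a_j(0,\cdot)$ tends to zero uniformly on these arcs. Lemma~\ref{lem:koebe} then gives $\tilde a\equiv0$, which is false. The claim follows.

\emph{Step 3: the limiting matrix.} Let $\Phi_j^t$ be the matrix $\Phi$ associated with $\m_j(t)$, and set
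\[
\Theta_j(x,\lambda)=\Phi_j^{t_j}(x,x_j)\,\Psi_j(t_j,0)\,\Phi_j^0(x_j,0).
\]
By Step~2, a subsequence converges locally uniformly to a matrix $\Theta(x,\lambda)$. This matrix is entire in $\lambda$, unitary for real $\lambda$, and satisfies
\begin{equation}\label{normalization}
\Theta(x,0)=I,\qquad\det\Theta=e^{i\lambda x-i\lambda^2t}.
\end{equation}
For fixed $x$ and $\lambda\in\C^+$, the Duhamel formula used in \eqref{duhamel}, together with \eqref{errors}, shows that
\[
\Theta_jf_j(0,0)=f_j(x,t_j)+o(1),\qquad\Theta_j\hat g_j(0,0)=(\det\Theta_j)\,\hat g_j(x,t_j)+o(1).
\]
Let $Y$ be the matrix with columns $f^0(0)$ and $\hat g^0(0)/\det\Theta$. Since $|f_j|,|g_j|\le1$, we obtain
\begin{equation}\label{characterization}
|\Theta Y|\le\sqrt2/|\tilde a|,\qquad\det(\Theta Y)=a^0\quad\text{in }\C^+.
\end{equation}
Furthermore, $\ptl_x\dot\Theta_j(x,0)=\frac i2(I-\sigma(\m_j(x,t_j)))$. Hence $\Theta$ determines the limit of $\m_j(t_j)$.

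\emph{Step 4: uniqueness of $\Theta$.} Let $\Theta_1$ and $\Theta_2$ come from two sequences with the same $\m^0$ and $t$, and fix $x$. By \eqref{normalization} they share the same $Y$. The matrix $\Xi=\Theta_2\Theta_1^{-1}$ is entire, has determinant $1$, and is unitary on $\R$. Thus $U=\log|\Xi|$ is subharmonic and nonnegative on $\C$, and $U(\bar\lambda)=U(\lambda)$. By \eqref{characterization},
\[
U\le\log2+H\quad\text{in }\C^+,\qquad H=-\log|\tilde a_1\tilde a_2a^0|.
\]
The function $H$ is nonnegative and superharmonic, and $H\le C$ for $\eta\geq\eta_1$, for some $\eta_1>0$. Hence, for all $\xi\in\R$ and $\eta>0$,
\[
\frac1\pi\int_\R\frac{\eta_1\,H(\xi'+i\eta)}{(\xi'-\xi)^2+\eta_1^2}\,d\xi'\le H(\xi+i\eta+i\eta_1)\le C.
\]
It follows that the averages of $U$ over all discs of radius $\eta_1$ are uniformly bounded. So $U$ is bounded, and Liouville's theorem gives $\Xi\equiv\Xi(0)=I$.
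\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kato}]
Condition (b) of Theorem~\ref{thm:criterion} follows from Lemma~\ref{lem:jost}(iii) and Lemma~\ref{lem:BV}. The other two conditions hold by assumption.
\end{proof}

\subsection{Existence, convergence and energy. Proof of Theorem~\ref{thm:main}}

\emph{Step 1: existence and bounds.} Let $\m^{0,\epsilon}$ be the approximations of Lemma~\ref{lem:approx}, and let $\m^\epsilon$ be the corresponding regular solutions. If $\m^0$ itself has its derivative in every $H^k$, we take $\m^{0,\epsilon}=\m^0$. Assume that $r<\infty$. When $r=\infty$, the argument applies to the same approximations with every finite $r$.

By Lemma~\ref{lem:BV}, Theorem~\ref{thm:apriori} applies to $\m^\epsilon$ with $\eta_0=C_0/r$ and $\delta=\delta(L,\vartheta_0)$. We set $\alpha_0=\ve(\delta,\gamma_0)$. Then \eqref{bootstrap} holds for $\alpha\le\alpha_0$ and $\alpha t\le\alpha_0/\eta_0^2$. Since the energy decreases, $\m^\epsilon$ satisfies \eqref{main-energy} for all $t>0$.

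Let $0<y<r$. If $\alpha t\le\alpha_0/\eta_0^2$, we apply Lemma~\ref{lem:jost}(ii) with $\lambda=i\kappa$ and $\kappa=\max(1/y,\eta_0)$:
\[
\norm{\m^\epsilon(\cdot+y,t)-\m^\epsilon(\cdot,t)}_2\le(2+y\kappa)\norm{\m^\epsilon-\n^\epsilon}_2\le C\sqrt y.
\]
At later times $\cE\le C/r$, and the same bound is immediate. This is \eqref{main-besov} for $\m^\epsilon$.

Now fix $\alpha\in(0,\alpha_0]$. By \eqref{basic}, $\int_t^{2t}\norm{\ptl_t\m^\epsilon}_2\le(t\,\cE(t)/\alpha)^{1/2}$. Summing over dyadic intervals, we get
\begin{equation}\label{trace}
\norm{\m^\epsilon(t)-\m^{0,\epsilon}}_2\le C(\alpha,r)\,t^{1/4},\qquad0<t\le1.
\end{equation}
By Lemma~\ref{lem:parabolic}(ii), a subsequence of $\m^\epsilon$ converges in $C^\infty_\loc(\R\times\R^+)$ to a solution $\m_\alpha$ that is regular on $\R^+$. The bounds \eqref{main-energy}, \eqref{main-besov} and \eqref{trace} pass to the limit, so $\m_\alpha$ is admissible with initial condition $\m^0$. By Lemma~\ref{lem:jost}(iv), the solution $\m_\alpha$ also inherits the conclusion of Theorem~\ref{thm:apriori} for every $\gamma\le\gamma_0$, with non-strict inequalities.

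\emph{Step 2: proof of \textup{(i)} and \textup{(ii)}.} Let $\m$ be given by Theorem~\ref{thm:criterion}. Assertion (i) is the case $\alpha_j=0$ of Theorem~\ref{thm:kato}. By \eqref{main-energy},
\[
\alpha\int_0^T\norm{\ptl_x\m_\alpha}_2^2\,dt\le C\big(\sqrt{\alpha T}+\alpha T/r\big)\to0.
\]
Hence (ii) follows from Theorem~\ref{thm:criterion} and Lemma~\ref{lem:BV}.

\emph{Step 3: proof of \textup{(iii)}.} Let $\alpha_j\to0$ and $t_j\in(0,T]$, so that $s_j=\alpha_jt_j\to0$. Consider the solutions $\m_{\alpha_j}(\sqrt{s_j}\,x,s_jt)$. Their energy at the slow time $1$ equals $\sqrt{\alpha_jt_j}\,\norm{\ptl_x\m_{\alpha_j}(t_j)}_2^2$. Proposition~\ref{prop:average} applies to them for large $j$, and we use its notation.

By Lemma~\ref{lem:BV}, $h(0,\cdot)\equiv h_\infty$. By Step~1, $|a(s,\cdot)|\geq\delta/2$ on every cone $\{\eta\geq\gamma|\xi|\}$, hence on $\C^+$. So $\mu_s$ is carried by $\R$, where it has a density bounded uniformly in $s$, and $\cQ=0$. The averaged equation becomes
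\[
\ptl_s\int k\,d\mu_s=-2\int p^2k\,d\mu_s.
\]
A measure on $\R$ is determined by its Poisson integral. Therefore $\mu_1=e^{-2(1-s)p^2}\mu_s$ for $0<s<1$. As $s\to0$, the density of $\mu_s$ converges weakly-$*$ to $h_\infty/\pi$, because $h(s,\cdot)\to h_\infty$. We conclude that
\[
\cE(1)=4\mu_1(\R)=\frac{4h_\infty}\pi\int_\R e^{-2p^2}dp=\sqrt{\frac8\pi}\,h_\infty.
\]
The limit does not depend on the subsequence, which proves \eqref{main-law}.\qed

\section{Application to the self-similar solutions. Proof of Theorem~\ref{thm:stability}}\label{sec:appl}

We begin by identifying the limit when the initial condition is a step function.

\begin{lemma}\label{lem:step}
If $\A^\pm$ make an angle $\vartheta<\pi$, the map given by Theorem~\ref{thm:criterion} for $\m^0=\m^0_{\A^\pm}$ is $\f_{\A^\pm}(x/\sqrt t)$.
\end{lemma}

\begin{proof}
If $\vartheta=0$, apply Theorem~\ref{thm:criterion} to the constant solution. Otherwise, after a rotation, we may assume that $\A^\pm=\A^\pm_{c,0}$, in the notation of Theorem~\ref{thm:self}. By that theorem, the solutions $\m_{c,\alpha}$ with $\alpha>0$ are admissible, and their data converge uniformly to $\m^0_{\A^\pm}$ as $\alpha\to0$. For a step function, $|a|\equiv|e_+^*e_-|$ is the cosine of half the angle, so condition (b) holds. Condition (c) follows from \eqref{energy-self}. Finally, $\f_{c,\alpha}\to\f_{c,0}$ locally uniformly, by the continuous dependence of the Serret--Frenet system on its coefficients.
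\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
In each case it suffices to consider sequences $\alpha_j\to0$ and $t_j>0$. In (i), the data also depend on $j$ and converge uniformly to $\m^0_{\A^\pm}$. In (ii), $t_j\to\infty$, and in (iii), $t_j\to0$. Set
\[
\m_j(x,t)=\m_{\alpha_j}(x_0+\sqrt{t_j}\,x,\,t_jt),
\]
with $x_0=0$ in (i) and (ii). In all three cases $\m_j(0)\to\m^0_{\A^\pm}$ in $L^2_\loc$. The scaling replaces $r$ by $r/\sqrt{t_j}$, where $r=\infty$ in (i) and (ii). Hence, for large $j$, the data belong to a fixed class $\cV$ with $r=1$, and $\m_j$ satisfies \eqref{main-energy} with $r=1$. Theorem~\ref{thm:criterion}, together with Lemmas~\ref{lem:BV} and~\ref{lem:step}, gives $\m_j(\cdot,1)\to\f_{\A^\pm}$ in $L^2_\loc$, as claimed.
\end{proof}

\appendix
\section{Appendix}

We use the Hasimoto transformation \cite{Hasimoto} in its parallel frame version. Let $(\m,\boldsymbol e_1,\boldsymbol e_2)$ be a direct orthonormal frame, parallel in $x$, and set $u=\m_x\cdot(\boldsymbol e_1+i\boldsymbol e_2)$. Then $|u|=|\m_x|$ and $|u_x|=|\btau|$. For a regular solution, $\m_t$ has the complex coordinate $(\alpha+i\beta)u_x$, and the compatibility conditions read (see also \cite[Section~3.3]{GdL19})
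\begin{equation}\label{hasimoto}
u_t=(\alpha+i\beta)u_{xx}+i\varphi u,\qquad\varphi_x=\Im\big((\alpha+i\beta)\bar uu_x\big),
\end{equation}
where $\varphi=-\boldsymbol e_2\cdot\ptl_t\boldsymbol e_1$ is real.

\begin{lemma}\label{lem:parabolic}
Let $\alpha\in(0,1]$ and let $\m$ be a solution that is regular on $\R^+$.
\begin{enumerate}
\item If $\cE\le K/\sqrt s$ for $0<s=\alpha t\le1$, then $\norm{\btau}_2^2+\cQ\le C(K)s^{-3/2}$ for $0<s\le1$.
\item For $0<t_0<t$ and $k\geq0$, the norm $\norm{\m_x(t)}_{H^k}$ is bounded in terms of $k$, $\alpha$, $\cE(t_0)$ and upper and lower bounds for $t-t_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $\rho=|u|^2$ and $\jmath=\Im(\bar uu_x)$, so that $\jmath^2+\rho_x^2/4=\rho|u_x|^2$. From \eqref{hasimoto},
\begin{align*}
\frac d{dt}\norm{u_x}_2^2&=-2\alpha\norm{u_{xx}}_2^2+2\alpha\int\jmath^2+\beta\int\rho_x\jmath,\\
\frac14\frac{d\cQ}{dt}&=-\frac\alpha2\int\rho_x^2-\alpha\int\rho|u_x|^2+\beta\int\rho_x\jmath.
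\end{align*}
The terms in $\beta$ cancel in $\mathcal H=\norm{u_x}_2^2-\cQ/4$. Since $\int\rho|u_x|^2\le\norm u_2^{5/2}\norm{u_{xx}}_2^{3/2}$, we get
\[
\frac{d\mathcal H}{ds}=-2\norm{u_{xx}}_2^2+3\int\rho|u_x|^2\le C\cE^5.
\]
By \eqref{basic}, there is $s'\in[s/2,s]$ at which $\mathcal H\le\norm{u_x}_2^2\le\cE(s/2)/s$. Hence $\mathcal H(s)\le C(K)s^{-3/2}$. As $\cQ\le\cE^{3/2}\norm{u_x}_2$, assertion (i) follows.

For (ii), we differentiate \eqref{hasimoto} $k$ times. The term $i\varphi\,\ptl_x^ku$ does not contribute to the $L^2$ estimate. The other nonlinear terms are cubic and contain $k$ derivatives in total. The Gagliardo--Nirenberg inequalities give
\[
\frac d{dt}\norm{\ptl_x^ku}_2^2+2\alpha\norm{\ptl_x^{k+1}u}_2^2\le C_k\norm u_\infty^2\norm{\ptl_x^ku}_2^2.
\]
By \eqref{basic}, $\int_{t_0}^t\norm u_\infty^2\le\cE(t_0)\sqrt{(t-t_0)/\alpha}$. Gronwall's lemma and induction on $k$ bound $u(t)$ in every $H^k$. The frame equations then bound $\m_x$.
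\end{proof}

\begin{lemma}\label{lem:expansion}
Let $\m\in\cM$ with $\cE+\norm{\btau}_2^2\le B$. There is $C=C(B)$ such that, for $\kappa\geq C$,
\[
\Big|h(i\kappa)-\frac\cE{4\kappa}\Big|\le\frac C{\kappa^3},\qquad\Big|\Re\cA(i\kappa)-2h(i\kappa)-\frac\cQ{8\kappa^3}\Big|\le\frac C{\kappa^4}.
\]
\end{lemma}

\begin{proof}
Let $O(x)\in SU(2)$ be a lift of the frame, so that $O^*\sigma(\m)O=\sigma_3$ and $O_x=-\frac i2\sigma(\w)O$. Then $\phi=O^*f$ and $\chi=gO$ solve
\[
\phi_x=\Big[\begin{pmatrix}0&0\\0&-\kappa\end{pmatrix}+Q\Big]\phi,\qquad
\chi_x=-\chi\Big[\begin{pmatrix}0&0\\0&-\kappa\end{pmatrix}+Q\Big],\qquad
Q=\frac i2O^*\sigma(\w)O=\frac12\begin{pmatrix}0&\bar u\\-u&0\end{pmatrix}.
\]
We have $|\phi_2|=|Pf|$ and $|\chi_2|=|gP|$. By Lemma~\ref{lem:jost}(i) and (v), for large $\kappa$ we get $|\phi_1|,|\chi_1|\geq1/2$. Moreover, the ratios $R_+=\phi_2/\phi_1$ and $R_-=\chi_2/\chi_1$ are $O(1/\kappa)$ in $L^2\cap L^\infty$. They satisfy the Riccati equations
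\[
(\kappa+\ptl_x)R_+=-\tfrac12(u+\bar uR_+^2),\qquad(\kappa-\ptl_x)R_-=\tfrac12(\bar u+uR_-^2).
\]
Consequently $R_+=-u/(2\kappa)$ and $R_-=\bar u/(2\kappa)$, up to errors $O(\kappa^{-2})$ in $L^2$.

Integrating the equations for $\log|\phi_1|$ and $\log|\chi_1|$, and using $a=\chi_1\phi_1(1+R_+R_-)$, we find
\[
h=-\frac12\Re\int\bar uR_+=\frac12\Re\int uR_-,\qquad
\cA=-\frac1a\int\chi Q\phi=-\frac12\int\frac{\bar uR_+-uR_-}{1+R_+R_-}.
\]
Hence $h=\frac14\Re\int\bar u(\kappa+\ptl_x)^{-1}u+O(\kappa^{-3})=\cE/(4\kappa)+O(\kappa^{-3})$, by Plancherel's theorem. Finally,
\[
\Re\cA-2h=\frac12\Re\int(\bar uR_+-uR_-)\frac{R_+R_-}{1+R_+R_-}=\frac1{8\kappa^3}\int|u|^4+O(\kappa^{-4}).\qedhere
\]
\end{proof}

The next statement is a classical form of Koebe's lemma.

\begin{lemma}\label{lem:koebe}
Let $a_j$ be holomorphic in $\C^+$ with $|a_j|\le1$, and let $R>0$. Suppose that $\sup_{\Gamma_j}|a_j|\to0$, where each $\Gamma_j\subset\C^+$ is an arc joining $|\lambda|=R$ to $|\lambda|=2R$. Then $a_j\to0$ in $\C^+$.
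\end{lemma}

\begin{proof}
By Hall's lemma \cite[Section~12.1]{Duren}, the harmonic measure of $\Gamma_j$ in $\C^+\setminus\Gamma_j$, seen from $\xi+i\eta$, is at least $2/3$ of the harmonic measure of $[R,2R]$ in $\C^+$, seen from $-|\xi|+i\eta$. This lower bound does not depend on $j$, and the two-constants theorem applies.
\end{proof}

We close with the facts on self-similar solutions used in Section~\ref{sec:appl}. Most of them are also recalled in \cite[Appendix]{GdL19}.

\begin{thm}[\cite{GRV,GdL15}]\label{thm:self}
Let $c>0$ and $\alpha\in[0,1]$. Let $\f_{c,\alpha}(y)$ be the tangent vector of the Serret--Frenet system with curvature $ce^{-\alpha y^2/4}$ and torsion $\beta y/2$, starting from the canonical frame at $y=0$. Then $\m_{c,\alpha}=\f_{c,\alpha}(x/\sqrt t)$ solves \eqref{LLG}. The limits $\A^\pm_{c,\alpha}=\f_{c,\alpha}(\pm\infty)$ exist and are continuous in $\alpha\in[0,1]$, and
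\[
\norm{\m_{c,\alpha}(t)-\m^0_{\A^\pm_{c,\alpha}}}_2\le C(c,\alpha)\,t^{1/4}.
\]
The angle $\vartheta$ between $\A^+_{c,0}$ and $\A^-_{c,0}$ satisfies $\cos(\vartheta/2)=e^{-\pi c^2/2}$.
\end{thm}

\end{document}
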